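\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\smod}{\mathsf{mod}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Deciding Equality of Streams with Mixed Zips and Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Productivity and equality of recursively defined streams are undecidable
as soon as streams may be freely interleaved (`zipped') and thinned out.
If zips of a single arity are the only stream functions, equality is decidable.
Grabmayer, Endrullis, Hendriks, Klop and Moss asked in 2012
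whether it stays decidable when zips of different arities are mixed.

We show that it does, and that the problem is in coNP.
We then prove decidability of productivity and equality for a much larger,
nonlinear format. It combines arbitrary zips with sum, convolution product
and multiplication by rational functions of the index, and it admits thinning
under a divisibility condition on recursive calls.
The proof rests on a new zero test for power series defined by polynomial
equations that involve both derivatives and substitutions $z\mapsto z^k$,
with any finite set of exponents~$k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recursive definition of an infinite list raises two questions.
Can every element be evaluated? And does it describe the same list as another
given definition? The first asks for \emph{productivity}, the second for
\emph{equality}. Consider the following definitions, in Haskell-like notation:
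\begin{verbatim}
   morse = 0 : zip2 (ones - morse) (tail morse)
   trees = 1 : (trees^3 + 3*trees*s2 + 2*s3) / 6
     where s2 = zip2 trees zeros
           s3 = zip3 trees zeros zeros
\end{verbatim}
Here $\zip_k$ interleaves $k$ streams, and arithmetic is that of power series,
so that products are convolutions.
The first stream is the Thue--Morse sequence.
The second is $1,1,1,2,4,8,17,\ldots$, P\'olya's count of unordered rooted trees
with at most three children per node~\cite{polya}.

Endrullis, Grabmayer and Hendriks~\cite{fractran} showed how little is needed
for undecidability. Their lazy stream format has, besides `$:$', $\head$ and
$\tail$, only the functions $\zip_k$ and $\smod_k$, where $\smod_k$ keeps every
$k$-th element. It can express Fractran programs, and its productivity problem
is $\Pi^0_2$-complete. Together with Klop and Moss they proved that with these
functions equality is undecidable even for productive
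specifications~\cite{zipspec}.

On the positive side, specifications built from `$:$' and a single $\zip_k$
define the $k$-automatic sequences, and their equality is
decidable~\cite{zipspec}. Between the two results lie the \emph{zip-mix}
specifications, which use `$:$' and zips of several arities.
They define the \emph{mix-automatic} sequences. These are generated by automata
in which the current state determines the base of the next digit.
Decidability of their equality is Question~67 of~\cite{zipspec},
and the question is raised again in~\cite{mix}.

The obstacle is that two such automata cut the same number into different
digits, so there is no product automaton. Indeed, it is not known how to compute
the pairs of letters that two streams exhibit at a common position.
The powers of $2$ above $256$ form a $2$-automatic set, the numbers without a
ternary digit $2$ form a $3$-automatic set, and disjointness of these sets is a
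conjecture of Erd\H{o}s~\cite{lagarias}.

We therefore work with generating series. If $F_0,\ldots,F_{k-1}$ are the series
of $k$ streams, then their zip has the series $\sum_j z^jF_j(z^k)$.
The substitutions $z\mapsto z^k$ commute with each other, and each of them at
least doubles the position of the first nonzero coefficient.
These two facts decide zip-mix equality. With more work they carry us to
nonlinear specifications such as \verb=trees=, and to differential equations.

\paragraph{Contribution and Overview.}
Section~\ref{sec:format} defines our format. It extends the lazy stream format by
sum, convolution, and multiplication by rational functions of the index.
A specification is \emph{integral} if, on every recursive cycle, the product of the
$\smod$-indices divides the product of the $\zip$-arities.
In particular, every specification without $\smod$ is integral.
We show that productivity of integral specifications is decidable.

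Section~\ref{sec:zipmix} answers the question of~\cite{zipspec,mix}:
if two zip-mix streams differ, they differ at a position with polynomially many
digits.

Section~\ref{sec:zero} is the core of the paper and is independent of the other
sections. It gives a zero test for power series defined by polynomial equations in
the series, their derivatives, and the images of these under $z\mapsto z^k$
(Theorem~\ref{thm:zero}). We show that every true identity has a finite
certificate, which proves that a first error at position $n$ could not occur
before position $2n-c$, for a constant $c$.

Section~\ref{sec:equality} derives the main result:
\emph{equality is decidable for productive integral specifications}
(Theorem~\ref{thm:main}). Integrality cannot be dropped,
by~\cite{fractran,zipspec}, and we show that the pointwise product cannot be added.

\paragraph{Related Work.}
Equality of arbitrary equational stream specifications is
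$\Pi^0_2$-complete~\cite{rosu}. Formats for rational, context-free, automatic and
$k$-regular streams are surveyed in~\cite{hkr}.
The closest result on zip-mix specifications is the observation
in~\cite{zipspec} that they can be compared with specifications of a single arity.

For linear equations in $F(z),F(z^k),F(z^{k^2}),\ldots$, known as Mahler equations,
it is standard to bound the first nonzero position of a solution, see~\cite{cddm}.
Section~\ref{sec:zipmix} combines this idea with the familiar counting proof of
the Ore condition. Harju and Karhum\"aki~\cite{hk} similarly used linear algebra
in place of a missing product construction, for multitape automata.

Zero tests for solutions of algebraic differential equations are due to Denef and
Lipshitz~\cite{dl}, Shackell~\cite{shackell} and van der Hoeven~\cite{vdh},
among others. Van der Hoeven and Pogudin~\cite{vdhp} treat polynomial equations
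with one substitution of the form $z\mapsto z+O(z^2)$.
From this line of work we take the use of indicial polynomials and of
characteristic sets, the latter going back to Ritt and Cohn~\cite{ritt,cohn}.
What we add is the doubling certificate, and the proof of its existence by an
argument of Artin--Rees type. To our knowledge no zero test was known for
nonlinear Mahler systems with several bases, even without derivatives.

\section{Integral Specifications}\label{sec:format}

A \emph{stream} is a sequence $F[0],F[1],\ldots$ of rational numbers.
We identify it with the series $\sum_n F[n]z^n\in\QQ[[z]]$.
Letters of a finite alphabet are coded by distinct numbers.
For a power series or Laurent series $F$, the \emph{valuation} $v(F)$ is the least
$n$ with $F[n]\neq0$, and $v(0)=\infty$.

\begin{definition}\normalfont\label{def:spec}
A \emph{specification} consists of finitely many variables and, for each
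variable $X$, one equation from the table below.
An \emph{entry} is a pair $(X,n)$ with $n\in\NN$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\quad}l@{\quad}l}
\text{equation} & \text{value of }X[n] & (X,n)\text{ depends on}\\ \hline
X=c:Y & c\text{ if }n=0,\text{ else }Y[n-1] & (Y,n-1)\text{ if }n>0\\
X=\tail(Y) & Y[n+1] & (Y,n+1)\\
X=r\odot Y & r(n)\,Y[n] & (Y,n)\\
X=Y+Z & Y[n]+Z[n] & (Y,n),\ (Z,n)\\
X=Y\times Z & \sum_{i\le n}Y[i]\,Z[n-i] & (Y,i),\ (Z,i)\text{ for }i\le n\\
X=\zip_k(Y_0,\ldots,Y_{k-1}) & Y_{n\bmod k}[\lfloor n/k\rfloor]
   & (Y_{n\bmod k},\lfloor n/k\rfloor)\\
X=\smod_k(Y) & Y[kn] & (Y,kn)
\end{array}
\]
Here $k\ge2$, and $r$ is a rational function over $\QQ$ without poles in $\NN$.
The element $c$ is a rational number or an expression $\head(Z)$.
In the latter case it denotes $Z[0]$, and $(X,0)$ depends on $(Z,0)$.

The specification is \emph{productive} if there is no infinite chain of entries
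each of which depends on the next.
\end{definition}

Nested expressions are brought into this form by naming their subexpressions.
We read $X=Y$ and $X=\zip_1(Y)$ as $X=1\odot Y$.
Productivity says that lazy evaluation of every entry terminates.
A productive specification has a unique solution, whose entries are computable,
and we use the same letter for a variable and for its stream.

\begin{definition}\normalfont
The \emph{call graph} has an edge from $X$ to every stream argument in the
equation of $X$; arguments of $\head$ are not counted.
The edge has \emph{weight} $k$ for $\zip_k$, weight $1/k$ for $\smod_k$,
and weight $1$ otherwise. The weight of a path is the product of the weights of
its edges. A specification is \emph{integral} if every cycle has integer weight.
\end{definition}

It suffices to check the simple cycles, so integrality is decidable.

\begin{theorem}\label{thm:prod}
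Productivity of integral specifications is decidable.
\end{theorem}

This is the easy half of our result, in the spirit of the productivity tests
of~\cite{pure,zipspec}. Before the proof we indicate the scope of the format.

\begin{example}\label{ex:scope}
The usual recurrences for $k$-regular sequences, for algebraic series and for
P-recursive sequences are productive specifications without $\smod$.
The derivative of $F$ is $\tail(n\odot F)$, its integral is
$0:(\frac1{n+1}\odot F)$, and $F(z^k)$ is $\zip_k(F,O,\ldots,O)$, where $O=0:O$.

The Eisenstein series $E_2,E_4,E_6$ are definable too. For the vector $w$ of their
tails, Ramanujan's differential equations~\cite{ramanujan} take the form
\[
  \bigl((n+2)\,\mathrm{Id}-C\bigr)\,w[n+1]=Q(w)[n],
\]
where $C$ is a constant matrix with eigenvalues $0,0,1$, and $Q$ is quadratic with
respect to $\times$. So the modular equations between the series $E_j(z^k)$ are
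instances of our equality problem.

In contrast, the Collatz specification
$X=\bullet:\zip_2(X,\smod_6(\tail^9(X)))$ of~\cite{fractran}
has a cycle of weight $1/3$ and is not integral.
\end{example}

\begin{lemma}\label{lem:nomod}
From an integral specification $S$ one can compute a specification $S'$ without
$\smod$ that is productive if and only if $S$ is. In the productive case, every
variable $X$ of $S$ defines the same stream as a variable $X^{1,0}$ of $S'$.
\end{lemma}

\begin{proof}
For $0\le b<a$ we introduce a variable $X^{a,b}$ for the stream
$n\mapsto X[an+b]$. Its equation is determined by that of $X$, as follows.
\begin{itemize}
\item For $X=c:Y$, put $X^{a,0}=c:Y^{a,a-1}$, and $X^{a,b}=Y^{a,b-1}$ for $b>0$.
  If $c$ is $\head(Z)$, it is replaced by $\head(Z^{1,0})$.
\item For $X=\tail(Y)$, put $X^{a,a-1}=\tail(Y^{a,0})$, and $X^{a,b}=Y^{a,b+1}$
  for $b<a-1$.
\item For $X=r\odot Y$, put $X^{a,b}=r(an+b)\odot Y^{a,b}$.
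\item For $X=Y+Z$, put $X^{a,b}=Y^{a,b}+Z^{a,b}$.
\item For $X=Y\times Z$, put
  \[
    X^{a,b}=\sum_{i=0}^{b}Y^{a,i}\times Z^{a,b-i}
      +\Bigl(0:\sum_{i=b+1}^{a-1}Y^{a,i}\times Z^{a,a+b-i}\Bigr),
  \]
  omitting the bracket if $b=a-1$.
\item For $X=\zip_k(Y_0,\ldots,Y_{k-1})$, let $g=\gcd(a,k)$ and put
  \[
    X^{a,b}=\zip_{k/g}(U_0,\ldots,U_{k/g-1}),\qquad
    U_j=Y_{(aj+b)\bmod k}^{\;a/g,\,\lfloor(aj+b)/k\rfloor}.
  \]
\item For $X=\smod_k(Y)$, put $X^{a,b}=Y^{ka,kb}$.
\end{itemize}
Let $S'$ consist of the equations reachable from the variables $X^{1,0}$.

We show that $S'$ is finite. Write $\nu_p$ for the exponent of a prime $p$.
Along an edge of weight $w$, the number $\nu_p(a)$ changes to
$\max(0,\nu_p(a)-\nu_p(w))$. After a path that starts with $a=1$, it therefore
equals $-\nu_p(w')$, where $w'$ is the weight of some, possibly empty, suffix of
the path. By integrality, deleting cycles from that suffix does not decrease
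$-\nu_p(w')$. Hence $a$ divides the product of the indices $k$ of all
$\smod$-equations of $S$.

Map $(X^{a,b},n)$ to $(X,an+b)$. In each of the seven cases, if we skip the
auxiliary variables that name subexpressions, the entries on which $(X^{a,b},n)$
depends are mapped onto the entries on which $(X,an+b)$ depends.
So infinite chains can be both projected and lifted.
Finally, if $S$ is productive, the streams $n\mapsto X[an+b]$ satisfy the new
equations, and so form their unique solution.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:prod}]
By Lemma~\ref{lem:nomod} we may assume that $\smod$ does not occur.
Let there be $m$ variables. Give an edge of the call graph the \emph{shift} $-1$
for `$:$', $+1$ for $\tail$, and $0$ for $\odot$, $+$ and $\times$.
If a simple cycle without zips has total shift at least $0$, it can be followed
forever from the index $m$, and the specification is not productive.

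Suppose that there is no such cycle. Then a chain without $\zip$- and
$\head$-steps is finite and raises the index by at most $m$, as we see by
decomposing its path into simple cycles and a simple path.
So an infinite chain has infinitely many $\zip$- or $\head$-steps.
The indices $n_1,n_2,\ldots$ reached by these steps satisfy
$n_{i+1}\le(n_i+m)/2$. Hence eventually $n_i\le m$, and from then on all indices
are at most $2m$. Thus the specification is productive if and only if the
dependency relation on the entries with index at most $2m$ has no cycle.
\qed
\end{proof}

\section{Zip-Mix}\label{sec:zipmix}

A \emph{zip-mix specification} has only equations $X=c:Y$ with $c\in\QQ$ and
$X=\zip_k(Y_0,\ldots,Y_{k-1})$. To compare the streams of two specifications we
take their disjoint union.

\begin{theorem}\label{thm:zipmix}
Equality of streams defined by productive zip-mix specifications is in
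\textup{coNP}. So is equality of mix-automatic sequences given by automata.
\end{theorem}

The idea is to write down the equations at many scales $z^\gamma$ at once.
Since scalings commute, few unknowns lie outside a large box of scales,
and so there are enough equations to eliminate all auxiliary streams.

\begin{lemma}\label{lem:bound}
Consider a zip-mix specification with $m$ variables and arities at most $K$,
where $K\ge2$. Let $t$ be the number of primes up to $K$, and put
\[
  h=\lfloor\log_2K\rfloor,\qquad \ell=4mth,\qquad D=(m+1)\,\ell^{\,t}K^{t\ell}.
\]
If two components $U,V$ of a solution agree at the positions $0,\ldots,D$,
then $U=V$.
\end{lemma}

\begin{proof}
Let $B$ be the set of products of primes up to $K$ in which every exponent is less
than $\ell$. Define $B^+$ in the same way with $\ell+h$ in place of $\ell$.
Then $k\gamma\in B^+$ for all $\gamma\in B$ and $k\le K$.
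Consider the vector space over $\QQ(z)$ whose basis consists of $1$ and of symbols
$y_{X,\gamma}$, one for each variable $X$ and each $\gamma\in B^+$.
For $\gamma\in B$ it contains the vectors $H_\gamma=y_{U,\gamma}-y_{V,\gamma}$ and
\[
P_{X,\gamma}=
\begin{cases}
 y_{X,\gamma}-c-z^\gamma y_{Y,\gamma} & \text{if }X=c:Y,\\
 y_{X,\gamma}-\sum_{j<k}z^{j\gamma}y_{Y_j,k\gamma}
   & \text{if }X=\zip_k(Y_0,\ldots,Y_{k-1}).
\end{cases}
\]
Substituting $X(z^\gamma)$ for every $y_{X,\gamma}$ turns $P_{X,\gamma}$ into $0$
and $H_\gamma$ into $H(z^\gamma)$, where $H=U-V$.

The vectors $P_{X,\gamma}$ are linearly independent. For suppose that
$\sum q_{X,\gamma}P_{X,\gamma}=0$, and let $\gamma$ be least such that the row
$q=(q_{X,\gamma})_X$ is nonzero. Comparing the coefficients of the symbols with
this $\gamma$ gives $q\,(\mathrm{Id}-z^\gamma C)=0$ for a constant matrix $C$.
This is impossible, as $\det(\mathrm{Id}-z^\gamma C)$ has constant term $1$.

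Since $(1+h/\ell)^t\le\exp(1/(4m))\le1+1/(2m)$ and $\ell\ge4$,
the dimension of the space is
\[
  m(\ell+h)^t+1\le(m+\tfrac12)\,\ell^{\,t}+1<(m+1)\,\ell^{\,t}.
\]
So the $(m+1)\ell^{\,t}$ vectors $P_{X,\gamma}$ and $H_\gamma$ are linearly
dependent. Their coordinates are polynomials of degree at most $K^{t\ell}$.
By Cramer's rule there is a dependence whose coefficients are polynomials of degree
at most $D$, and it must involve some $H_\gamma$. After substitution we obtain
\[
  \sum_{\gamma\in B}p_\gamma(z)\,H(z^\gamma)=0,
  \qquad \deg p_\gamma\le D,\quad\text{not all }p_\gamma\text{ zero.}
\]
Suppose that $D<v(H)<\infty$. A nonzero summand has its valuation in the interval
$[\gamma\,v(H),\,\gamma\,v(H)+D]$, and these intervals are pairwise disjoint.
Then the sum is not zero, a contradiction.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:zipmix}]
The arguments of a zip are listed, so we may take $K$ at most the size of the
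input. Then $\log D$ is polynomial in that size. To verify that two streams differ,
guess $n\le D$ and evaluate both at $n$.

This takes polynomial time. An entry depends on at most one other entry, the index
never grows, and a $\zip$-step at least halves it. By productivity there are at
most $m$ steps at index $0$. After $m$ consecutive `$:$'-steps we are on a cycle of
`$:$'-equations, where we reduce the index modulo the length of the cycle.

An automaton for a mix-automatic sequence assigns to each state $q$ a base
$k\ge2$, successors $q_0,\ldots,q_{k-1}$ and an output $c_q$.
The stream of $q$ is given by $X_q[0]=c_q$ and $X_q[kn+j]=X_{q_j}[n]$ for
$kn+j>0$. It is defined by the productive zip-mix specification of linear size
with the equations $X_q=c_q:T_q$ and
$T_q=\zip_k(X_{q_1},\ldots,X_{q_{k-1}},T_{q_0})$.
\qed
\end{proof}

\begin{remark}
Lemma~\ref{lem:bound} does not assume productivity. In an unproductive zip-mix
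specification every infinite chain ends in a cycle of entries with index $0$,
and a solution is fixed by choosing a letter for each such cycle.
Over a finite alphabet we can therefore also decide whether two variables have the
same set of solutions.
\end{remark}

\section{When is a Power Series Zero?}\label{sec:zero}

The preceding argument does not extend to nonlinear equations, because a single
equation for $H$ need not bound $v(H)$. For example, every $z^n$ solves
$H(z^2)=H(z)^2$. We shall instead prove $H=0$ simultaneously with finitely many
other identities.

On Laurent series define $\theta=z\frac{d}{dz}$ and $\mu_\gamma F=F(z^\gamma)$.
Then $(\theta F)[n]=nF[n]$ and $\theta\mu_\gamma=\gamma\mu_\gamma\theta$.
Let $\Gamma$ be the multiplicative monoid generated by finitely many primes.
For $\gamma\in\Gamma$ let $|\gamma|$ be the number of its prime factors, counted
with multiplicity. Consider the polynomial ring
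\[
  R=\QQ[z]\bigl[\,y_{i,\gamma,j}\;:\;1\le i\le m,\ \gamma\in\Gamma,\ j\in\NN\,\bigr].
\]
On $R$ we let $\mu_\delta$, for $\delta\in\Gamma$, act as a $\QQ$-algebra
endomorphism and $\theta$ as a derivation, by
\[
 \mu_\delta z=z^\delta,\qquad \mu_\delta y_{i,\gamma,j}=y_{i,\gamma\delta,j},\qquad
 \theta z=z,\qquad \theta y_{i,\gamma,j}=\gamma\,y_{i,\gamma,j+1}.
\]
A tuple $F\in\QQ[[z]]^m$ determines a $\QQ[z]$-algebra homomorphism
$g\mapsto\ev g$ from $R$ to $\QQ[[z]]$, with
$\ev{y_{i,\gamma,j}}=\mu_\gamma\theta^jF_i$.
It commutes with $\theta$ and with every $\mu_\delta$.

\begin{definition}\normalfont\label{def:regular}
Let $P=(P_1,\ldots,P_m)\in R^m$. The tuple $F$ is a \emph{solution} of $P$ if
$\ev{P_l}=0$ for all $l$. Let $J$ be the $m\times m$ matrix of differential
operators
\[
  J_{l,i}=\sum_j\ev{\partial P_l/\partial y_{i,1,j}}\;\theta^j .
\]
The solution is \emph{regular} if $\{f\in\QQ[[z]]^m: Jf=0\}$ has finite dimension
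over $\QQ$.
\end{definition}

Thus $J$ is the linearisation of $P$ at $F$, with all occurrences of the unknowns
under a proper substitution held fixed.

\begin{theorem}\label{thm:zero}
There is an algorithm that, given $P\in R^m$, a program computing the coefficients
of a regular solution $F$ of $P$, and $H\in R$, decides whether $\ev H=0$.
\end{theorem}

For $\Gamma=\{1\}$ this is a zero test for differentially algebraic series,
as in~\cite{dl,shackell,vdh}. If $\ev H\ne0$, computing coefficients will reveal
it. What we need is finite evidence for $\ev H=0$.
For the rest of the section we fix $P$ and a regular solution $F$.

\subsection{Certificates}

For a nonzero operator $L=\sum_ja_j\theta^j$ with $a_j\in\QQ((z))$ put
\[
  \kappa(L)=\min_jv(a_j),\qquad \chi_L(n)=\sum_ja_j[\kappa(L)]\,n^j .
\]
The \emph{indicial polynomial} $\chi_L$ is nonzero.
Comparing lowest terms shows that for every nonzero series $f$:
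\begin{equation}\label{eq:indicial}
  \chi_L(v(f))\neq0\quad\Longrightarrow\quad v(Lf)=v(f)+\kappa(L).
\end{equation}
For $G\subseteq R$ let $\gen G$ be the ideal generated by all
$\mu_\gamma\theta^jg$ with $g\in G$, $\gamma\in\Gamma$ and $j\in\NN$.
Let $\gen G^+$ be the ideal generated by those with $\gamma>1$.

\begin{definition}\normalfont\label{def:cert}
A \emph{certificate} consists of a finite set $G\subseteq R$, a number $N$, and for
every $g\in G$ finitely many $a_{g,j}\in R$, such that for every $g\in G$:
\begin{enumerate}
\item[(C1)] $\sum_ja_{g,j}\,\theta^jg\in\gen P+\gen G^++\gen G^2$;
\item[(C2)] the operator $L_g=\sum_j\ev{a_{g,j}}\,\theta^j$ is nonzero,
  $\kappa(L_g)<N$, and $\chi_{L_g}$ has no integer root $n\ge N$;
\item[(C3)] $v(\ev g)\ge N$.
\end{enumerate}
\end{definition}

Certificates can be enumerated. Condition (C1) is witnessed by an identity between
polynomials. Conditions (C2) and (C3) can be decided from the first $N$
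coefficients of finitely many computable series.

\begin{example}
Let $F_1=\prod_{i\ge0}(1-z^{2^i})$ be the Thue--Morse stream with letters $\pm1$,
and let $F_2$ count the partitions into powers of $2$.
Writing $y_i$ for $y_{i,1,0}$, these series solve
$P_1=y_1-(1-z)\mu_2y_1$ and $P_2=(1-z)y_2-\mu_2y_2$. For $g=y_1y_2-1$ we have
\[
  g=y_2P_1+(\mu_2y_1)P_2+\mu_2g .
\]
So $G=\{g\}$, $a_{g,0}=1$ and $N=1$ form a certificate for $F_1F_2=1$.
\end{example}

\begin{lemma}\label{lem:sound}
If $G$ is the set of a certificate, then $\ev g=0$ for all $g\in G$.
\end{lemma}

\begin{proof}
Otherwise choose $g\in G$ with $n=v(\ev g)$ minimal. Then $N\le n<\infty$ by (C3).
The operator $\theta$ does not lower valuations, and $\mu_\gamma$ multiplies them
by $\gamma$. So every element of the ideal in (C1) evaluates to a series of
valuation at least $2n$. But (C2) and~\eqref{eq:indicial} give
$v(L_g\ev g)=n+\kappa(L_g)<2n$.
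\qed
\end{proof}

It remains to show that every true identity belongs to a certificate.
This is a pure existence proof, and none of the objects in it has to be computed.

\subsection{The Ideal of Identities}

Let $I=\{g\in R:\ev g=0\}$. This is a prime ideal, closed under $\theta$ and the
$\mu_\delta$. Its complement is also closed under the $\mu_\delta$, because these
are injective on series. Let $\FF\subseteq\QQ((z))$ be the field of fractions of
$\ev R$; it is closed under $\theta$ and the $\mu_\delta$.
Let $\OO$ be the ring of fractions $g/s$ with $g\in R$ and $s\in R\setminus I$.
Evaluation extends to a surjection $\OO\to\FF$ with kernel $\nn=I\OO$.

By an \emph{indeterminate} we mean one of the $y_{i,\gamma,j}$.
We order the indeterminates lexicographically by $(|\gamma|,\gamma,j,i)$.
This is a well-order, and it is preserved by $\gamma\mapsto\gamma\delta$ and by
$j\mapsto j+1$. The \emph{leader} of $g\in R\setminus\QQ[z]$ is its largest
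indeterminate. The \emph{initial} of $g$ is its leading coefficient as a polynomial
in the leader.

For an indeterminate $u$, let $\FF_{<u}$ be the field generated over $\QQ(z)$ by
the values of all smaller indeterminates. Call $u$ \emph{algebraic} if $\ev u$ is
algebraic over $\FF_{<u}$, and in that case let $\deg(u)$ be its degree.
The next lemma is the characteristic set argument of~\cite{ritt,cohn},
carried out for our operators.

\begin{lemma}\label{lem:basis}
There are a finite set $G_0\subseteq I$ and, for every algebraic $u$, a polynomial
$g_u$ of the form $\mu_\delta\theta^lg$ with $g\in G_0$, such that:
\begin{enumerate}
\item[(i)] $g_u$ has leader $u$, and $\partial g_u/\partial u\notin I$;
\item[(ii)] the $g_u$ generate the ideal $\nn$ of $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $g\in I$ \emph{minimal for $u$} if it has leader $u$, degree $\deg(u)$ in $u$,
and an initial outside $I$. Every algebraic $u$ has such a polynomial, obtained by
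clearing denominators in the minimal polynomial of $\ev u$ over $\FF_{<u}$.
As the characteristic is $0$, every $g$ that is minimal for $u$ satisfies
$\partial g/\partial u\notin I$.

Apply Dickson's lemma, for each $i$, to the tuples formed by the prime exponents of
$\gamma$, by $j$ and by $\deg(u)$, where $u=y_{i,\gamma,j}$ is algebraic.
We obtain a finite set $A$ of algebraic indeterminates such that for every
algebraic $u=y_{i,\gamma,j}$ there is $u'=y_{i,\gamma',j'}\in A$ with
\[
  \gamma'\mid\gamma,\qquad j'\le j,\qquad \deg(u')\le\deg(u).
\]
Let $G_0$ contain one minimal polynomial for each element of $A$.
Given $u$, choose such a $u'$ with its polynomial $g\in G_0$, and put
$g_u=\mu_\delta\theta^lg$, where $\delta=\gamma/\gamma'$ and $l=j-j'$.

Then $g_u$ lies in $I$ and has leader $u$.
If $l=0$, its degree in $u$ is $\deg(u')$, and its initial is the image under
$\mu_\delta$ of the initial of $g$.
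If $l>0$, its degree in $u$ is $1$, and its initial is
$(\gamma')^l\mu_\delta(\partial g/\partial u')$.
In both cases the initial is outside $I$ and the degree is at most $\deg(u)$.
By the definition of $\deg(u)$ the degree cannot be smaller.
So $g_u$ is minimal for $u$, which proves (i).

For (ii) we show that every $f\in I$ lies in $\sum_u\OO g_u$, by induction on the
leader $u$ of $f$. If $f$ has no leader, then $f\in\QQ[z]\cap I=\{0\}$.
If $u$ is algebraic, pseudo-division gives $s^ef=qg_u+f'$, where $s$ is the initial
of $g_u$, and $f'$ has no indeterminate above $u$ and degree less than $\deg(u)$
in $u$. If $u$ is not algebraic, put $f'=f$.
In both cases $f'\in I$. The powers of $\ev u$ that occur in $\ev{f'}$ are linearly
independent over $\FF_{<u}$, so all coefficients of $f'$, as a polynomial in $u$,
lie in $I$. They involve only indeterminates below $u$, and the induction
hypothesis applies to them. Since $s$ is a unit of $\OO$, the claim follows.
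\qed
\end{proof}

\subsection{Linearisation}

Let $W$ be the $\FF$-vector space with a basis vector $e_u=e_{i,\gamma,j}$ for
each indeterminate $u=y_{i,\gamma,j}$.
Let $\mu_\delta$ and $\theta$ act additively on $W$ by
\[
 \mu_\delta(a\,e_{i,\gamma,j})=(\mu_\delta a)\,e_{i,\gamma\delta,j},\qquad
 \theta(a\,e_{i,\gamma,j})=(\theta a)\,e_{i,\gamma,j}+\gamma a\,e_{i,\gamma,j+1}.
\]
For $g\in\OO$ put $\dd g=\sum_u\ev{\partial g/\partial u}\;e_u$.
By the chain rule, $\dd(\mu_\delta g)=\mu_\delta\dd g$ and
$\dd(\theta g)=\theta\dd g$ for $g\in R$. By the product rule,
\begin{equation}\label{eq:leibniz}
  \dd(ag)=\ev a\;\dd g\qquad\text{for }a\in\OO\text{ and }g\in\nn.
\end{equation}
The \emph{leader} of a nonzero vector is the largest $u$ such that $e_u$ occurs
in it. We use the following subspaces, all spans being taken over $\FF$:
\begin{align*}
 M&=\operatorname{span}\{\dd g:g\in I\}, &
 M^+&=\operatorname{span}\{\mu_\delta w:w\in M,\ \delta>1\},\\
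 T&=\operatorname{span}\{\mu_\gamma\theta^j\dd P_l:\text{all }\gamma,j,l\}, &
 W_n&=\operatorname{span}\{e_{i,\gamma,j}:|\gamma|\ge n\}.
\end{align*}
The space $M$ is closed under $\theta$ and the $\mu_\delta$, and it contains $T$
and $M^+$. The space $T$ is closed under the $\mu_\delta$.

\begin{lemma}\label{lem:conormal}
The vectors $\dd g_u$ span $M$. If $f\in\nn$ and $\dd f=0$, then $f\in\nn^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis}(ii), every $f\in\nn$ is a finite sum $\sum a_ug_u$ with
$a_u\in\OO$. By~\eqref{eq:leibniz} we get $\dd f=\sum\ev{a_u}\,\dd g_u$, which
proves the first claim. By Lemma~\ref{lem:basis}(i), $\dd g_u$ has leader $u$,
so these vectors are linearly independent. Hence $\dd f=0$ forces $a_u\in\nn$ for
all $u$.
\qed
\end{proof}

The following lemma is the only place where regularity is used.

\begin{lemma}\label{lem:finite}
For every $n$, the space $W/(T+W_n)$ has finite dimension over $\FF$.
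\end{lemma}

\begin{proof}
The ring $\FF[\theta]$ of differential operators is left and right Euclidean.
So there are invertible matrices $U,V$ over it such that $UJV$ is
diagonal~\cite[Ch.~3]{jacobson}.
Suppose that a diagonal entry is $0$. Then the corresponding column $q$ of $V$ is
nonzero and satisfies $Jq=0$. By~\eqref{eq:indicial}, applying $q$ to $z^s$ for
large $s$ gives nonzero vectors of power series whose valuations tend to infinity.
They are annihilated by $J$ and span a space of infinite dimension over $\QQ$,
contrary to regularity. Hence all diagonal entries are nonzero. It follows that the
quotient of $\FF[\theta]^m$ by the left submodule generated by the rows of $J$ has
finite dimension over $\FF$.

Identify $W/W_1$ with $\FF[\theta]^m$, sending $e_{i,1,j}$ to $\theta^j$ in
coordinate $i$. Then $\theta$ acts by left multiplication, and $\dd P_l$ becomes
row $l$ of $J$. So there is $j_0$ such that $W=V_1+T+W_1$, where
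\[
  V_n=\operatorname{span}\{e_{i,\gamma,j}:|\gamma|<n,\ j<j_0\}.
\]
For $|\gamma|=n$, apply $\mu_\gamma$ to $e_{i,1,j}\in V_1+T+W_1$.
This gives $e_{i,\gamma,j}\in V_{n+1}+T+W_{n+1}$.
By induction $W=V_n+T+W_n$ for all $n$, and $V_n$ has finite dimension.
\qed
\end{proof}

An identity that involves only large scales need not be the image of another
identity under a substitution; consider $\mu_2y_{1,1,0}-\mu_3y_{2,1,0}$.
The next lemma shows that, to first order, this difficulty disappears at
sufficiently large scales. It is an analogue of the Artin--Rees lemma, and the
width used in its proof plays the role of Mora's \'ecart~\cite{mora}.

\begin{lemma}\label{lem:rees}
There is $n$ with $M\cap W_n\subseteq M^+$.
\end{lemma}

\begin{proof}
Let $w\ne0$ have leader $y_{i,\gamma,j}$, and let $b$ be largest with $w\in W_b$.
Define the \emph{width} of $w$ as $|\gamma|-b\in\NN$.
By Dickson's lemma there is a finite set $E\subseteq M\setminus\{0\}$ with the
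following property. For every nonzero $w\in M$ with leader $y_{i,\gamma,j}$ there
is $w'\in E$ with leader $y_{i,\gamma',j'}$ such that
\[
  \gamma'\mid\gamma,\qquad j'\le j,\qquad
  \operatorname{width}(w')\le\operatorname{width}(w).
\]
Choose $n$ larger than $|\gamma'|$ for all leaders $y_{i,\gamma',j'}$ of elements
of $E$.

Let $w\in M\cap W_n$ be nonzero. We show $w\in M^+$ by induction on its leader.
Take $w'$ as above and put $w''=\mu_\delta\theta^{j-j'}w'$, where
$\delta=\gamma/\gamma'$. As $|\gamma|\ge n>|\gamma'|$, we have $\delta>1$, and so
$w''\in M^+$. The operator $\theta$ preserves each $W_b$, and $\mu_\delta$ maps
$W_b$ into $W_{b+|\delta|}$. Hence $w''\in W_b$ for
\[
  b=|\gamma|-\operatorname{width}(w')\ge|\gamma|-\operatorname{width}(w)\ge n .
\]
Moreover $w''$ has the same leader as $w$. So for a suitable $a\in\FF$ the vector
$w-aw''\in M\cap W_n$ is zero or has a smaller leader.
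It lies in $M^+$, and hence so does $w$.
\qed
\end{proof}

We can now assemble the certificate.

\begin{proof}[Theorem~\ref{thm:zero}]
The algorithm searches in parallel for a nonzero coefficient of $\ev H$ and for a
certificate with $H\in G$. By Lemma~\ref{lem:sound} its answer is correct.
For termination we assume $H\in I$ and construct a certificate with
$G=G_0\cup\{H\}\subseteq I$.

Take $n$ from Lemma~\ref{lem:rees}, and let $g\in G$.
By Lemma~\ref{lem:finite} the vectors $\dd g,\theta\dd g,\theta^2\dd g,\ldots$ are
linearly dependent modulo $T+W_n$. So
\[
  \sum_j\alpha_j\,\theta^j\dd g=\tau+w,\qquad\tau\in T,\quad w\in W_n,
\]
with $\alpha_j\in\FF$ not all zero. The left-hand side and $\tau$ lie in $M$.
Therefore $w\in M\cap W_n\subseteq M^+$.

The space $T$ is spanned by the vectors $\dd(\mu_\gamma\theta^jP_l)$.
By Lemma~\ref{lem:conormal}, $M^+$ is spanned by the vectors
$\dd(\mu_\delta g_u)$ with $\delta>1$, and here $\mu_\delta g_u\in\gen G^+$.
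Lift all coefficients from $\FF$ to $\OO$. By~\eqref{eq:leibniz} we obtain
$a_j\in\OO$ with $\ev{a_j}=\alpha_j$, and $f_0\in(\gen P+\gen G^+)\OO$ with
$\dd f_0=\tau+w$. Then
\[
  f=\sum_ja_j\,\theta^jg-f_0
\]
lies in $\nn$ and satisfies $\dd f=0$.
By Lemmas~\ref{lem:conormal} and~\ref{lem:basis}(ii),
$f\in\nn^2=\gen G^2\OO$. Thus
\[
  \sum_ja_j\,\theta^jg\in\bigl(\gen P+\gen G^++\gen G^2\bigr)\OO .
\]
Multiplying by a common denominator $s\in R\setminus I$ gives (C1), with
$a_{g,j}=sa_j\in R$. The operator $L_g=\ev s\sum_j\alpha_j\theta^j$ is nonzero.
So (C2) holds for all $g\in G$ once $N$ is large enough,
and (C3) holds since $G\subseteq I$.
\qed
\end{proof}

\subsection{Discussion}

The proof uses three properties of the maps $\mu_\gamma$.
They are injective ring homomorphisms, so that initials stay outside $I$.
They commute with each other and, up to a scalar, with $\theta$, so that Dickson's
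lemma applies. And for $\gamma>1$ they at least double valuations, so that
certificates are sound.
The map $\smod_k$ is neither injective nor multiplicative, and it can lower
valuations. This is why it has to be removed beforehand.

Unlike Lemma~\ref{lem:bound}, the proof gives no explicit bound on the size of a
certificate, and hence none on the running time.

\section{Equality for Integral Specifications is Decidable}\label{sec:equality}

To apply the zero test we need a regular solution. Productivity provides one.

\begin{lemma}\label{lem:translate}
From a productive specification without $\smod$ one can compute a system $P$,
with one polynomial for each variable, of which the specified streams form a
regular solution.
\end{lemma}

\begin{proof}
Let $\Gamma$ be generated by the primes dividing the arities of the zips, and write
$y_X$ for $y_{X,1,0}$. By productivity we can compute the first element of every
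stream, so we may replace each $\head(Z)$ by its value.
Write each rational function $r$ as $p/q$, with polynomials $p,q$ such that $q$ has
no zero in $\NN$. The table lists the polynomial $P_X$ and the corresponding row of
the system $Jf=0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{equation} & P_X & \text{row of }Jf=0\\ \hline
X=c:Y & y_X-c-z\,y_Y & f_X=z f_Y\\
X=\tail(Y) & z\,y_X-y_Y+Y[0] & z f_X=f_Y\\
X=r\odot Y & q(\theta)y_X-p(\theta)y_Y & q(\theta)f_X=p(\theta)f_Y\\
X=Y+Z & y_X-y_Y-y_Z & f_X=f_Y+f_Z\\
X=Y\times Z & y_X-y_Yy_Z & f_X=Zf_Y+Yf_Z\\
X=\zip_k(Y_0,\ldots,Y_{k-1}) & y_X-\sum_{j<k}z^j\mu_ky_{Y_j} & f_X=0
\end{array}
\]
By Definition~\ref{def:spec} the specified streams solve $P$.
Let $Jf=0$. In every row, $f_X[n]$ is a linear combination, possibly empty, of
coefficients $f_{X'}[n']$ such that $(X,n)$ depends on $(X',n')$.
Dependency is well-founded, so $f=0$ by induction. Hence the solution is regular.
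\qed
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm that, given an integral specification and two of its
variables $U$ and $V$, decides whether the specification is productive and,
if it is, whether $U$ and $V$ define the same stream.
\end{theorem}

\begin{proof}
Decide productivity by Theorem~\ref{thm:prod}, remove $\smod$ by
Lemma~\ref{lem:nomod}, and compute $P$ by Lemma~\ref{lem:translate}.
Lazy evaluation is a program for the coefficients of the solution.
Now apply Theorem~\ref{thm:zero} to $H=y_{U^{1,0}}-y_{V^{1,0}}$.
\qed
\end{proof}

The choice of product matters. Suppose that we also admit equations $X=Y\cdot Z$,
meaning $X[n]=Y[n]\,Z[n]$, with the same dependencies as for a sum.

\begin{proposition}
With the pointwise product, equality for productive specifications without $\smod$
is $\Pi^0_1$-complete, even if the only zips are $\zip_2$ and $\zip_3$.
\end{proposition}

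\begin{proof}
The problem is in $\Pi^0_1$ since all entries are computable.
For hardness, let $A\subseteq\NN$ be a finite set containing $0$, let
$\varphi:A^2\to A$ satisfy $\varphi(0,0)=0$, and let $s,h\in A\setminus\{0\}$.
Put $c(0,0)=s$, put $c(i,j)=0$ if $i<0$ or $j<0$, and otherwise put
\[
  c(i,j)=\varphi\bigl(c(i-1,j),\,c(i,j-1)\bigr).
\]
The antidiagonals of $c$ are the successive configurations of a cellular automaton
with two neighbours, started from a single cell. Two steps of such an automaton can
simulate one step of an automaton with three neighbours, and hence one step of a
Turing machine. So it is $\Pi^0_1$-hard to decide that $h$ does not occur in $c$.

By interpolation, $\varphi$ and the indicator function $\psi$ of $h$ on $A$ are
given by polynomials over $\QQ$. They can therefore be applied pointwise to
streams. Consider
\[
  O=0:O,\qquad
  X=0:s:\tail^2\bigl(\varphi(\zip_2(X,O),\,\zip_3(X,O,O))\bigr).
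\]
For $n\ge2$ this says $X[n]=\varphi(X[n/2],X[n/3])$, where an element at a
fractional position is read as $0$. So the specification is productive.
By induction, $X[2^i3^j]=c(i,j)$ and all other elements of $X$ are $0$.
Thus $\psi(X)=O$ if and only if $h$ does not occur in $c$.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{cddm}
F.~Chyzak, T.~Dreyfus, P.~Dumas, M.~Mezzarobba.
Computing solutions of linear Mahler equations.
\emph{Mathematics of Computation} 87, 2018.

\bibitem{cohn}
R.~M.~Cohn. \emph{Difference Algebra}. Interscience, 1965.

\bibitem{dl}
J.~Denef, L.~Lipshitz.
Power series solutions of algebraic differential equations.
\emph{Mathematische Annalen} 267, 1984.

\bibitem{fractran}
J.~Endrullis, C.~Grabmayer, D.~Hendriks.
Complexity of Fractran and productivity. In \emph{CADE}, 2009.

\bibitem{mix}
J.~Endrullis, C.~Grabmayer, D.~Hendriks.
Mix-automatic sequences. In \emph{LATA}, 2013.

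\bibitem{pure}
J.~Endrullis, C.~Grabmayer, D.~Hendriks, A.~Isihara, J.~W.~Klop.
Productivity of stream definitions.
\emph{Theoretical Computer Science} 411, 2010.

\bibitem{zipspec}
C.~Grabmayer, J.~Endrullis, D.~Hendriks, J.~W.~Klop, L.~S.~Moss.
Automatic sequences and zip-specifications. In \emph{LICS}, 2012.
Numbering as in arXiv:1201.3251.

\bibitem{hkr}
H.~H.~Hansen, C.~Kupke, J.~Rutten.
Stream differential equations: specification formats and solution methods.
\emph{Logical Methods in Computer Science} 13, 2017.

\bibitem{hk}
T.~Harju, J.~Karhum\"aki.
The equivalence problem of multitape finite automata.
\emph{Theoretical Computer Science} 78, 1991.

\bibitem{vdh}
J.~van der Hoeven. Computing with D-algebraic power series.
\emph{Applicable Algebra in Engineering, Communication and Computing} 30, 2019.

\bibitem{vdhp}
J.~van der Hoeven, G.~Pogudin.
A zero test for $\sigma$-algebraic power series. In \emph{ISSAC}, 2021.

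\bibitem{jacobson}
N.~Jacobson. \emph{The Theory of Rings}. American Mathematical Society, 1943.

\bibitem{lagarias}
J.~C.~Lagarias. Ternary expansions of powers of 2.
\emph{Journal of the London Mathematical Society} 79, 2009.

\bibitem{mora}
F.~Mora. An algorithm to compute the equations of tangent cones.
In \emph{EUROCAM}, 1982.

\bibitem{polya}
G.~P\'olya. Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und
chemische Verbindungen. \emph{Acta Mathematica} 68, 1937.

\bibitem{ramanujan}
S.~Ramanujan. On certain arithmetical functions.
\emph{Transactions of the Cambridge Philosophical Society} 22, 1916.

\bibitem{ritt}
J.~F.~Ritt. \emph{Differential Algebra}. American Mathematical Society, 1950.

\bibitem{rosu}
G.~Ro\c{s}u. Equality of streams is a $\Pi^0_2$-complete problem.
In \emph{ICFP}, 2006.

\bibitem{shackell}
J.~Shackell.
Zero-equivalence in function fields defined by algebraic differential equations.
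\emph{Transactions of the American Mathematical Society} 336, 1993.

\end{thebibliography}

\end{document}
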